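\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem,bm}

\theoremstyle{change}
{\theorembodyfont{\rm}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark.}}
{\theorembodyfont{\it}
\newtheorem{lem}[defi]{Lemma.}
\newtheorem{prop}[defi]{Proposition.}
\newtheorem{thm}[defi]{Theorem.}}

\newenvironment{nrtxt}
  {\begin{trivlist}\refstepcounter{defi}\item\textbf{\thedefi.}}
  {\end{trivlist}}
\newenvironment{proof}
  {\begin{trivlist}\item{\it Proof.}}
  {\mbox{~}\hfill$\square$\end{trivlist}}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\va}{{\bm{a}}}
\newcommand{\vs}{{\bm{s}}}
\newcommand{\vt}{{\bm{t}}}
\newcommand{\vu}{{\bm{u}}}
\newcommand{\vv}{{\bm{v}}}
\newcommand{\vw}{{\bm{w}}}
\newcommand{\vy}{{\bm{y}}}
\newcommand{\vz}{{\bm{z}}}
\newcommand{\vS}{{\bm{S}}}
\newcommand{\vU}{{\bm{U}}}
\newcommand{\End}{{\mathrm{End}}}
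\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\dis}{\mathbin{\scriptstyle\triangle}}
\newcommand{\nb}{{\scriptstyle\triangle}}
\let\phi=\varphi
\let\theta=\vartheta
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{A short proof of the Blunck--Havlicek theorem\\
on distant-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Blunck and Havlicek described the distant-isomorphisms between projective lines
over semisimple rings. We prove their theorem by elementary linear algebra,
without Chow's theorem, the fundamental theorem of projective geometry, or the
theory of Segre products. One lemma on the Hamming distance accounts both for
the permutation of the simple components and for the alternative between
isomorphisms and anti-isomorphisms.
\end{abstract}

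\section{Introduction.}

\begin{nrtxt}
Two points of the projective line $\PP(R)$ over a ring $R$ are \emph{distant\/}
if they are complementary submodules of $R^2$. How much of $R$ can be recovered
from this relation? For a field, only its cardinality. For semisimple rings,
Blunck and Havlicek \cite[Thm.~6.7]{BH} proved the following. A bijection of
projective lines that preserves the relation in both directions matches up the
simple components of the two rings and acts on each component separately. If no
component is a field, then it is induced by a Jordan isomorphism, followed by a
projectivity. This note gives a short and self-contained proof of their theorem
(Theorem~\ref{thm:main}).

The proof in \cite{BH}, which is the only one we know of, rests on three
results. The first is a characterization of adjacent subspaces in terms of
complementarity \cite[Thm.~3.2]{BHcompl}. The second is Chow's theorem
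\cite{Chow}, which is usually proved by classifying the maximal cliques of the
Grassmann graph and reducing to the fundamental theorem of projective geometry;
see \cite{Pankov}. The third is an extension of the theorem of Naumowicz and
Pra\.zmowski \cite{NP} on collineations of Segre products. Chow's theorem can
also be derived from Hua's fundamental theorem of the geometry of matrices
\cite{Wan}. We use none of these results.

Two observations take their place. First, a point is distant from all common
neighbours of $p$ and $q$ exactly when each of its components agrees with that
of $p$ or that of $q$. Counting such points gives the Hamming distance of $p$
and $q$, and this separates the components. Second, for a matrix ring the distant
relation singles out the sets of matrices $x$ given by one equation
$\vu x\vv=c$, where $\vu$ is a row and $\vv$ is a column. We call them
\emph{walls}. A bijection that preserves walls and fixes $0$ and $1$ can be
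computed directly: up to transposition, it is a conjugation.

Section~\ref{se:lines} recalls the definitions, and Section~\ref{se:lemmas}
proves three elementary lemmas. Walls are studied in Section~\ref{se:walls}.
The theorem is then proved for one component in Section~\ref{se:endo} and in
general in Section~\ref{se:products}. The argument also covers infinite
products, which the method of \cite{BH} does not reach
(Remark~\ref{rem:infinite}).

Several ingredients are borrowed. The condition by which we recognize walls in
Lemma~\ref{lem:walls} is the adjacency condition of \cite{BHcompl}, read in an
affine chart; related conditions occur in \cite{HS} and \cite{KVM}. The use of
such a chart is standard in the geometry of matrices \cite{Wan}.
Lemma~\ref{lem:hamming} is well known (cf.\ \cite[Thm.~9.2.1]{BCN}), and the
sets in its proof are those of Djokovi\'c \cite{Dj}. Lemma~\ref{lem:dilatation}
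is the classical description of dilatations (cf.\ \cite[Ch.~II]{Artin}). The
maps $h_\vu$ in Proposition~\ref{prop:walls} are modelled on the usual proof that
isomorphisms of operator rings are spatial; see \cite{Eid}.
\end{nrtxt}

\begin{nrtxt}
Rings are associative with $1\neq 0$, and fields may be non-commutative.
Mappings are written as exponents and composed from left to right. If $\vU$ is a
left vector space of dimension $n$ over a field $K$, $1\leq n<\infty$, we choose
a basis. So $\vU$ consists of rows, its dual $\widehat\vU$ is the right vector
space of columns, and $\End_K(\vU)$ is the ring of $n\times n$ matrices. From
\ref{:grassmann} to the end of Section~\ref{se:endo}, $R=\End_K(\vU)$ and
$R'=\End_{K'}(\vU')$ are two such rings, of sizes $n$ and $n'$.
\end{nrtxt}

\section{Projective lines.}\label{se:lines}

\begin{nrtxt}\label{:line}
Let $R$ be a ring. The \emph{points\/} of $\PP(R)$ are the submodules $R(a,b)$
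of the left module $R^2$ such that $(a,b)$ is a row of a matrix in $\GL_2(R)$.
Points $p,q$ are \emph{distant}, $p\dis q$, if they are spanned by the two rows
of such a matrix. The points distant from $p$ are its \emph{neighbours}; they
form the set $\nb(p)$. A \emph{$\nb$-isomorphism\/} is a bijection
$\phi:\PP(R)\to\PP(R')$ with $p\dis q\Leftrightarrow p^\phi\dis q^\phi$.

Put $\infty:=R(0,1)$. Then $x\mapsto R(1,x)$ is a bijection $R\to\nb(\infty)$.
Each $\gamma\in\GL_2(R)$ induces a $\nb$-automorphism $\widetilde\gamma$, called
a \emph{projectivity}. Any three mutually distant points can be moved to
$\infty$, $R(1,0)$, $R(1,1)$ by a projectivity. Indeed, this is clear for the
first two. The third then has the form $R(1,x)$ with a unit $x$, and we apply
$\diag(1,x^{-1})$.
\end{nrtxt}

\begin{nrtxt}\label{:induced}
We recall the other mappings that occur in the theorem; cf.\ \cite[2.4]{BH}. A
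ring isomorphism $\alpha:R\to R'$ induces the $\nb$-isomorphism
$\widetilde\alpha:R(a,b)\mapsto R'(a^\alpha,b^\alpha)$. For an anti-isomorphism
$\alpha$ one puts
\[
  R(a,b)^{\widetilde\alpha}:=\{(-y^\alpha,x^\alpha)\mid ax+by=0\}
  =R'(-d^\alpha,c^\alpha),
\]
where $(a,b)$ is the first row of $M\in\GL_2(R)$ and $(c,d)^\T$ is the second
column of $M^{-1}$. This too is a $\nb$-isomorphism: the two rows of $M$ lead to
the two columns of $M^{-1}$, hence to a basis of $R'^2$, and $\alpha^{-1}$
induces the inverse mapping. In both cases
\begin{gather}
  \infty^{\widetilde\alpha}=\infty,\qquad
  R(1,x)^{\widetilde\alpha}=R'(1,x^\alpha),\label{eq:chart}\\
  R(ab-1,a)^{\widetilde\alpha}=R'(a^\alpha b^\alpha-1,a^\alpha).
  \label{eq:jordan}
\end{gather}
(For an anti-isomorphism take $(1,0)$, $(0,1)$, and $(b,1)$, respectively, as
the second row of $M$. Then $(c,d)$ is $(1,0)$, $(-x,1)$, and $(a,1-ba)$.)

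A \emph{Jordan isomorphism\/} is an additive bijection $\alpha$ with
$1^\alpha=1$ and $(aba)^\alpha=a^\alpha b^\alpha a^\alpha$. Over a product of
matrix rings every point has the form $R(ab-1,a)$, and for a Jordan isomorphism
formula (\ref{eq:jordan}) is the definition of $\widetilde\alpha$, due to
Bartolone \cite{Bart}.
\end{nrtxt}

\begin{nrtxt}\label{:grassmann}
Now let $R=\End_K(\vU)$. A pair $(a,b)\in R^2$ is an $n\times 2n$ matrix over
$K$. It spans a point exactly when its rank is $n$, and two such pairs span the
same point exactly when they have the same row space. As usual, we therefore
identify $\PP(R)$ with the set of $n$-dimensional subspaces of $\vU\times\vU$.
Then $p\dis q$ means $p\cap q=0$, the point $\infty$ is $0\times\vU$, and
$R(1,x)$ is the graph $\{(\vu,\vu x)\mid\vu\in\vU\}$.
\end{nrtxt}

\section{Three lemmas.}\label{se:lemmas}

\begin{lem}\label{lem:common}
Let $p,q,r\in\PP(R)$. The set $\nb(p)\cap\nb(q)$ is non-empty, and it is
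contained in $\nb(r)$ if, and only if, $r\in\{p,q\}$.
\end{lem}

\begin{proof}
No vector space is the union of two proper subspaces. Let $\vS\leq\vU\times\vU$
meet $p$ and $q$ trivially. If $\dim\vS<n$, we can adjoin a vector outside
$(\vS+p)\cup(\vS+q)$ and keep this property. So $\vS$ lies in a common neighbour
of $p$ and $q$. The choice $\vS=0$ gives the first claim. If $r\neq p,q$, let
$\vS$ be spanned by a vector of $r$ outside $p\cup q$. The resulting common
neighbour is not distant from $r$. The converse is trivial.
\end{proof}

\begin{nrtxt}
The \emph{Hamming distance\/} $d(p,q)$ of two elements of a finite cartesian
product is the number of indices $i$ with $p_i\neq q_i$.
\end{nrtxt}

\begin{lem}\label{lem:hamming}
Let $\phi:\prod_{i=1}^m A_i\to\prod_{j=1}^{m'}B_j$ be a bijection that preserves
the Hamming distance, where every factor has at least two elements. Then $m=m'$,
and there are a permutation $\sigma$ and bijections $\phi_i:A_i\to B_{i^\sigma}$
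with $(x^\phi)_{i^\sigma}=(x_i)^{\phi_i}$ for all $x$ and $i$.
\end{lem}

\begin{proof}
For $a\in A_i$ call $\{x\mid x_i=a\}$ a \emph{slice of index $i$}. If $p$ and
$q$ differ exactly at the index $i$, then
\[
  \{x\mid d(x,p)<d(x,q)\}=\{x\mid x_i=p_i\},
\]
and every slice arises in this way. So $\phi$ and $\phi^{-1}$ take slices to
slices. Two slices have the same index exactly when they are equal or disjoint.
Hence $\phi$ induces a bijection $\sigma$ of the indices and, for each $i$, a
bijection from the slices of index $i$ to those of index $i^\sigma$. The latter
is $\phi_i$.
\end{proof}

\begin{lem}\label{lem:dilatation}
Let $\dim\vU>1$, and let $g:\vU\to\vU$ be a mapping such that $\vs\vv=\vt\vv$
implies $\vs^g\vv=\vt^g\vv$, for all $\vs,\vt\in\vU$ and $\vv\in\widehat\vU$.
Then there is a $\lambda\in K$ with $\vs^g=\lambda\vs+0^g$ for all $\vs$.
\end{lem}

\begin{proof}
We may subtract a constant and assume $0^g=0$. Every linear form that vanishes
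on $\vs-\vt$ vanishes on $\vs^g-\vt^g$, so $\vs^g-\vt^g\in K(\vs-\vt)$. In
particular, $\vs^g=\lambda_\vs\vs$ for $\vs\neq 0$. If $\vs,\vt$ are
independent, then $\lambda_\vs\vs-\lambda_\vt\vt\in K(\vs-\vt)$ forces
$\lambda_\vs=\lambda_\vt$. If they are non-zero and dependent, compare both with
a vector outside $K\vs$.
\end{proof}

\section{Walls.}\label{se:walls}

\begin{nrtxt}\label{:walls}
A \emph{wall\/} of $R$ is a set
\[
  \{x\in R\mid\vu x\vv=c\},\quad\mbox{where }
  0\neq\vu\in\vU,\ 0\neq\vv\in\widehat\vU,\ c\in K.
\]
Its \emph{direction\/} is the pair $(K\vu,\vv K)$. The set $\cD$ of all
directions is a cartesian product of two factors, so it carries a Hamming
distance.

The walls of a given direction partition $R$ into $\#K\geq 2$ classes. Walls of
different directions meet, because $\vu_1x$ and $\vu_2x$ can be prescribed
arbitrarily for independent $\vu_1,\vu_2$, and so can $x\vv_1$ and $x\vv_2$ for
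independent $\vv_1,\vv_2$. Thus a wall has only one direction, and two walls have
the same direction exactly when they are equal or disjoint. We write $W_\delta$
for the wall of direction $\delta$ through $0$.

For a point $p$ let $N(p)$ be the set of all $x\in R$ such that $R(1,x)$ is not
distant from $p$. By \ref{:grassmann},
\[
  N(p)=\{x\in R\mid \vu x=\vw\mbox{ for some }(\vu,\vw)\in p
  \mbox{ with }\vu\neq 0\}.
\]
\end{nrtxt}

\begin{lem}\label{lem:walls}
The walls are exactly those sets $N(p)$, $p\neq\infty$, that are disjoint from
some $N(q)$, $q\neq\infty$.
\end{lem}

\begin{proof}
The points whose projection to the first factor of $\vU\times\vU$ has dimension
one are the subspaces
\begin{equation}\label{eq:point}
  p=K(\vu,\vw)+(0\times\ker\vv)\quad\mbox{with }\vu\neq 0,\ \vv\neq 0.
\end{equation}
For such a point, $N(p)=\{x\mid\vu x\in\vw+\ker\vv\}$ is the wall
$\vu x\vv=\vw\vv$. Every wall is obtained in this way, and every wall is
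disjoint from another one.

Conversely, let $p,q\neq\infty$ and $N(p)\cap N(q)=\emptyset$. Choose
$(\vs,\vt)\in q$ with $\vs\neq 0$. If $p$ contained a vector $(\vu,\vw)$ with
$\vu\notin K\vs$, there would be an $x$ with $\vu x=\vw$ and $\vs x=\vt$, and
$x$ would lie in $N(p)\cap N(q)$. So the projection of $p$, being non-zero, is
$K\vs$. Hence $p$ has the form (\ref{eq:point}).
\end{proof}

\begin{lem}\label{lem:directions}
Distinct directions $\delta_1,\delta_2$ have Hamming distance $1$ if, and only
if, $W_{\delta_1}\cap W_{\delta_2}\subseteq W_\delta$ for some direction
$\delta\neq\delta_1,\delta_2$.
\end{lem}

\begin{proof}
Write $\delta_i=(K\vu_i,\vv_iK)$. If $K\vu_1=K\vu_2$, take
$\delta=(K\vu_1,(\vv_1+\vv_2)K)$; the case $\vv_1K=\vv_2K$ is symmetric.

Now let $d(\delta_1,\delta_2)=2$, and let the inclusion hold for
$\delta=(K\vu,\vv K)$. Then $K\vu=K\vu_1$ or $\vv K=\vv_2K$. Otherwise there are
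a column $\vy$ with $\vu_1\vy=0\neq\vu\vy$ and a row $\vz$ with
$\vz\vv_2=0\neq\vz\vv$, and the matrix $\vy\vz$ lies in
$W_{\delta_1}\cap W_{\delta_2}$ but not in $W_\delta$. In the same way,
$K\vu=K\vu_2$ or $\vv K=\vv_1K$. Since $\delta_1$ and $\delta_2$ differ in both
coordinates, this leaves only $\delta=\delta_1$ and $\delta=\delta_2$.
\end{proof}

\section{Endomorphism rings.}\label{se:endo}

\begin{prop}\label{prop:walls}
Let $n>1$, and let $\alpha:R\to R'$ be a bijection with $0^\alpha=0$ and
$1^\alpha=1$ such that $\alpha$ and $\alpha^{-1}$ take walls to walls. Then
$\alpha$ is an isomorphism or an anti-isomorphism of rings.
\end{prop}

\begin{proof}
(i) By \ref{:walls}, $\alpha$ induces a bijection $\theta:\cD\to\cD'$ of the
directions. In particular, $n'>1$. As $(W_\delta)^\alpha=W_{\delta^\theta}$,
Lemma~\ref{lem:directions} shows that $\theta$ preserves the Hamming distance,
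whose only values are $0$, $1$, and $2$. By Lemma~\ref{lem:hamming}, $\theta$
acts on the two coordinates separately and possibly interchanges them.

Transposition is an anti-isomorphism of $R'$ onto the matrix ring over the
opposite field of $K'$. It preserves walls and interchanges the coordinates of
their directions. Composing $\alpha$ with it if necessary, we may assume that
$\theta$ does not interchange the coordinates. We show that $\alpha$ is then an
isomorphism.

(ii) We can now assign to each non-zero row $\vu$ a row $\vu'$, and to each
non-zero column $\vv$ a column $\vv'$, such that
$(K\vu,\vv K)^\theta=(K'\vu',\vv'K')$. This means that
\[
  \vu x\vv=\vu y\vv\ \Leftrightarrow\ \vu'x^\alpha\vv'=\vu'y^\alpha\vv'
  \qquad\mbox{for all }x,y\in R.
\]
As $\vv$ varies, $\vv'K'$ runs through all one-dimensional spaces of columns.
So $\vu x=\vu y\Leftrightarrow\vu'x^\alpha=\vu'y^\alpha$, and for each
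$\vu\neq 0$ we have a well defined bijection
\[
  h_\vu:\vU\to\vU':\vu x\mapsto\vu'x^\alpha .
\]
It takes $0$ to $0$ and $\vu$ to $\vu'$, and it satisfies
\begin{equation}\label{eq:hu}
  \vs\vv=\vt\vv\ \Leftrightarrow\ \vs^{h_\vu}\vv'=\vt^{h_\vu}\vv'
  \qquad\mbox{for all }\vs,\vt\in\vU\mbox{ and }\vv\neq 0.
\end{equation}

(iii) Fix one of the bijections $h_\vu$ and call it $h$. For any $\vu\neq 0$ and
any $\va\in\vU$ consider the permutation $g:\vs^h\mapsto(\vs+\va)^{h_\vu}$ of
$\vU'$. Since $\vv'$ does not depend on $\vu$, formula (\ref{eq:hu}), used for
$h$ and for $h_\vu$, shows that Lemma~\ref{lem:dilatation} applies to $g$. Hence
\begin{equation}\label{eq:key}
  (\vs+\va)^{h_\vu}=\lambda\vs^h+\va^{h_\vu}\qquad\mbox{for all }\vs\in\vU,
\end{equation}
with a non-zero $\lambda\in K'$ that depends only on $\vu$ and $\va$.

First take $h_\vu=h$ and $\va\neq 0$. Then $g$ has no fixed vector. This forces
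$\lambda=1$, for otherwise $(1-\lambda)^{-1}\va^h$ would be fixed. So $h$ is
additive.

Next take $\va=0$ and any $\vu\neq 0$. By (\ref{eq:key}), for all $x\in R$,
\[
  \lambda(\vu x)^h=(\vu x)^{h_\vu}=\vu'x^\alpha=\vu^{h_\vu}x^\alpha
  =\lambda\vu^hx^\alpha .
\]
Cancelling $\lambda$ gives $x^\alpha=h^{-1}xh$. Conjugation by an additive
bijection preserves sums and products, so $\alpha$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:simple}
Let $n>1$, and let $\phi:\PP(R)\to\PP(R')$ be a $\nb$-isomorphism. Then
$\phi=\widetilde\alpha\widetilde\gamma$ for an isomorphism or anti-isomorphism
$\alpha:R\to R'$ and some $\gamma\in\GL_2(R')$.
\end{thm}

\begin{proof}
By \ref{:line} we can choose $\gamma$ such that
$\psi:=\phi\widetilde\gamma^{-1}$ takes $\infty$, $R(1,0)$, $R(1,1)$ to
$\infty$, $R'(1,0)$, $R'(1,1)$. Then $R(1,x)^\psi=R'(1,x^\alpha)$ defines a
bijection $\alpha:R\to R'$ with $0^\alpha=0$, $1^\alpha=1$, and
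$N(p)^\alpha=N(p^\psi)$ for all points $p$. By Lemma~\ref{lem:walls}, $\alpha$
and $\alpha^{-1}$ take walls to walls. So $\alpha$ is an isomorphism or an
anti-isomorphism by Proposition~\ref{prop:walls}.

By (\ref{eq:chart}), the $\nb$-automorphism $\chi:=\psi\widetilde\alpha^{-1}$ of
$\PP(R)$ fixes $\infty$ and all its neighbours. For $p\neq\infty$ we therefore
have $p^\chi\neq\infty$ and $\nb(p)\cap\nb(\infty)\subseteq\nb(p^\chi)$.
Lemma~\ref{lem:common} gives $p^\chi=p$. Thus $\psi=\widetilde\alpha$.
\end{proof}

\section{Direct products.}\label{se:products}

\begin{nrtxt}\label{:product}
Let $R=\prod_iR_i$ be a product of matrix rings over fields. Since
$\GL_2(R)=\prod_i\GL_2(R_i)$, we may identify $\PP(R)$ with $\prod_i\PP(R_i)$,
and then $\nb(p)=\prod_i\nb(p_i)$. An inclusion between products of non-empty
sets holds exactly when it holds in each factor. So Lemma~\ref{lem:common}
yields
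\begin{equation}\label{eq:interval}
  [p,q]:=\{r\in\PP(R)\mid\nb(p)\cap\nb(q)\subseteq\nb(r)\}
  =\prod_i\{p_i,q_i\}.
\end{equation}
We can now prove the theorem of Blunck and Havlicek.
\end{nrtxt}

\begin{thm}\label{thm:main}
Let $R=\prod_{i=1}^mR_i$ and $R'=\prod_{j=1}^{m'}R'_j$, where
$R_i=\End_{K_i}(\vU_i)$ and $R'_j=\End_{K'_j}(\vU'_j)$ for non-zero vector
spaces of finite dimension. The following conditions on a mapping
$\phi:\PP(R)\to\PP(R')$ are equivalent:
\begin{enumerate}\itemsep0pt
\item $\phi$ is a $\nb$-isomorphism.
\item $m=m'$, and there are a permutation $\sigma$ of $\{1,\ldots,m\}$ and
$\nb$-isomorphisms $\phi_k:\PP(R_k)\to\PP(R'_{k^\sigma})$ with
$(p^\phi)_{k^\sigma}=(p_k)^{\phi_k}$ for all $p$ and $k$.
\end{enumerate}
Suppose that they hold and that $\dim\vU_i>1$ for all $i$. Then
$\phi=\widetilde\alpha\widetilde\gamma$ with $\gamma\in\GL_2(R')$ and a Jordan
isomorphism $\alpha:R\to R'$ of the form
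\begin{equation}\label{eq:alpha}
  (x^\alpha)_{k^\sigma}=(x_k)^{\alpha_k}\qquad(x\in R,\ 1\leq k\leq m),
\end{equation}
where each $\alpha_k:R_k\to R'_{k^\sigma}$ is an isomorphism or an
anti-isomorphism.
\end{thm}

\begin{proof}
Assume (a). The set $[p,q]$ is defined by the distant relation, so
$[p,q]^\phi=[p^\phi,q^\phi]$. By (\ref{eq:interval}) it has $2^{d(p,q)}$
elements. Hence $\phi$ preserves the Hamming distance, and
Lemma~\ref{lem:hamming} provides $m=m'$, the permutation $\sigma$, and
bijections $\phi_k$. Comparing the factors of the non-empty products
$\nb(p)^\phi=\nb(p^\phi)$ gives $\nb(p_k)^{\phi_k}=\nb(p_k^{\phi_k})$. So each
$\phi_k$ is a $\nb$-isomorphism, and (b) holds. The converse is clear from
$\nb(p)=\prod_i\nb(p_i)$.

If all $\dim\vU_i>1$, then $\phi_k=\widetilde\alpha_k\widetilde\gamma_k$ by
Theorem~\ref{thm:simple}. Let $\gamma\in\GL_2(R')$ have the component $\gamma_k$
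at the index $k^\sigma$, and define $\alpha$ by (\ref{eq:alpha}). It is a Jordan
isomorphism, because each $\alpha_k$ is one. Formula (\ref{eq:jordan}) shows
that $\widetilde\alpha$ acts on the $k$th component as $\widetilde\alpha_k$.
Therefore $\phi=\widetilde\alpha\widetilde\gamma$.
\end{proof}

\begin{rem}\label{rem:infinite}
The theorem remains true for products over arbitrary non-empty index sets, with
$\sigma$ a bijection between these sets. Indeed, (\ref{eq:interval}) still
holds. So $p$ and $q$ differ at exactly one index if, and only if,
$\#[p,q]=2$. If this index is $i$, then
$\{x\mid p\in[x,q]\}=\{x\mid x_i=p_i\}$. Hence a $\nb$-isomorphism and its
inverse take slices to slices. From there on, the proofs of
Lemma~\ref{lem:hamming} and Theorem~\ref{thm:main} do not use that the number of
factors is finite.
\end{rem}

\end{document}
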